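\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qP}{\widehat{qP_{VI}}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{\Large\bf The quantized discrete Painlev\'e VI equation:\\
the Lax form by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasegawa showed that the quantization of the Jimbo--Sakai equation defined by
the affine Weyl group of type $D_5^{(1)}$ also arises from a Lax formalism.
His argument rests on the universal R matrix of $U_q(A_1^{(1)})$.
We deduce the result from the fact that a $2\times2$ matrix is diagonally
conjugate to its transpose. This gives a polynomial Lax pair in the two
dynamical variables alone, whose compatibility is equivalent to the equation.
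It also gives the theorem in its original operator form.
\end{abstract}

\section{Introduction}

The $q$-difference Painlev\'e VI equation of Jimbo and Sakai \cite{JS} was
quantized by Hasegawa \cite{H1} as follows. Let $0<|q|<1$ and
${\bf k}={\bf C}(a_0,\dots,a_5)$. Let ${\bf K}$ be the skew field generated
over the central subfield ${\bf k}$ by $F,G$ with $FG=q^2GF$. Put
\[
p=a_0a_1a_2^2a_3^2a_4a_5,\qquad t=a_3^2a_4a_5,\qquad t_n=t/p^n .
\]
The time evolution is the automorphism $T$ of ${\bf K}$ which fixes
$a_0,a_1,a_4,a_5,p$, sends $t$ to $t/p^2$, and satisfies
\begin{equation}
\qP:\quad
\left\{
\begin{aligned}
T(F)\,F&=\frac1{q^2t_1^2}\cdot
\frac{(G+a_1^2t_1)(G+a_1^{-2}t_1)}{(G+a_0^2/t_1)(G+a_0^{-2}/t_1)},\\[1mm]
G\,T^{-1}(G)&=\frac1{q^2t^2}\cdot
\frac{(F+a_4^2t)(F+a_4^{-2}t)}{(F+a_5^2/t)(F+a_5^{-2}/t)} .
\end{aligned}
\right.
\label{P6}
\end{equation}
It is a translation in the extended affine Weyl group of type $D_5^{(1)}$.
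The Appendix recalls this and records two misprints in the literature.

The main result of \cite{H2} (Theorems 2 and 3 there) is that $\qP$ has a Lax
form: a product of four local $2\times2$ Lax matrices obeys a quantized
discrete Schlesinger equation, and the resulting dynamics is (\ref{P6}).
The proof evaluates the product formula and the Yang--Baxter equation of the
universal R matrix in suitable representations. It then builds an infinite
lattice system, passes to a periodic quotient, and finds $F$ and $G$ as fourth
roots of gauge invariants.

Our purpose is to replace this machinery by one identity for $2\times2$
matrices with \emph{commuting} entries (Lemma \ref{tr}). Take the group
commutator of $\diag(F,1)$ and $\diag(G,1)$, and insert a symmetric matrix with
central entries after each of its four factors. The product contains two blocks
which involve $G$ only. Transposing them performs half a time step, and doing
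this twice proves the Schlesinger equation (Theorem \ref{main}). The whole
proof is in Sections 3--5. It uses no quantum group, R matrix, infinite
product, lattice or root, and it also shows that the Schlesinger equation
\emph{forces} (\ref{P6}).

Hasegawa states his result for particular operators, with the evolution
generated by a Hamiltonian. So that nothing is lost, Section 6 proves that
statement too (Theorem \ref{op}), from the same lemma and on four sites only.

\medskip
Several ingredients are known. Local Lax matrices of our kind, and the function
$\phi$ below, go back to the work of Faddeev and Volkov on the Hirota equation
\cite{FV}; Proposition \ref{ex} is a form of its zero curvature relation.
In the commutative case, isomonodromic deformation by permuting linear factors
appears in Borodin \cite{Bor} and Ormerod--Rains \cite{OR}, and Ormerod \cite{O}
obtained a factorized Lax matrix for a case of $qP_{VI}$ from lattice mKdV.
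The closest work after \cite{H2} is that of Doliwa \cite{D}, who reduced a
noncommutative lattice mKdV equation to a $qP_{VI}$ equation of the two-sided
shape (\ref{half}). Bobrova \cite{Bob} treats noncommutative equations of this
type by Weyl groups. In \cite[\S4.3]{A} the search for Lax operators of
(\ref{P6}) is posed as a problem, with \cite{H2} as its starting point.
What we add is the commutator form of the Lax matrix, which has no gauge
variables, and the reduction of both theorems to transposition.

\section{Review of the Lax formalism}

Jimbo and Sakai consider a system $Y(\lambda z)=A(z)Y(z)$, where $A(z)$ is a
$2\times2$ matrix polynomial of degree two. They deform $A$ to $\bar A$ so that
two zeros of $\det A$ are multiplied by $\lambda$. The other two zeros are kept
fixed, as are the ratios of the eigenvalues at $z=0$ and at $z=\infty$.
Preservation of the connection matrix leads to a relation $Y=B\bar Y$ with $B$
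rational in $z$. The compatibility condition is the discrete Schlesinger
equation
\begin{equation}
A(z)B(z)=B(\lambda z)\bar A(z),
\label{JS}
\end{equation}
and it yields $qP_{VI}$. We look for (\ref{JS}) with coefficients in ${\bf K}$.
It is convenient to use a central variable $\zeta$ with $\zeta^2=z$.

\section{The local Lax matrix}

\begin{lem}\label{tr}
Let $A$ be a $2\times2$ matrix over a commutative ring, and put
$\Lambda=\diag(A_{12},A_{21})$. Then $A\Lambda=\Lambda\,{}^t\!A$.
\end{lem}
\pf Both off-diagonal entries of $A\Lambda$ equal $A_{12}A_{21}$, so $A\Lambda$
is symmetric. \eop

Our local Lax matrices are the products $D(y)N(s\zeta)$, where
\[
D(y)=\begin{bmatrix}y&0\\0&1\end{bmatrix},\qquad
N(\zeta)=\begin{bmatrix}1&\zeta\\ \zeta&1\end{bmatrix}.
\]
Put $\phi_s(y)=(y+s)/(sy+1)$, and note that $\phi_s(y^{-1})=\phi_s(y)^{-1}$.

\begin{prop}\label{ex}
Let $s\in{\bf k}^\times$, $y\in{\bf K}\setminus{\bf k}$ and $f=\phi_s(y)$. Then
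\begin{equation}
N(\zeta)D(y)N(s\zeta)=D(f)^{-1}\,N(s\zeta)D(y)N(\zeta)\,D(f).
\label{exch}
\end{equation}
\end{prop}
\pf The left side has entries in the commutative field ${\bf k}(y,\zeta)$.
Its transpose is $N(s\zeta)D(y)N(\zeta)$, and its $(1,2)$ and $(2,1)$ entries
are $\zeta(sy+1)$ and $\zeta(y+s)$. Apply Lemma \ref{tr}. \eop

\section{The discrete time dynamics}

We treat the two equations (\ref{P6}) as one recursion. Put $x_{2j}=T^j(F)$,
$x_{2j+1}=T^j(G)$ and
\[
(u_n,v_n)=\begin{cases}(a_4a_5,\ a_4/a_5)&(n\text{ even}),\\
(a_1a_0,\ a_1/a_0)&(n\text{ odd}).\end{cases}
\]
Then $T$ raises by two the index of $x_n,t_n,u_n,v_n$. Since
$\phi_{tu}(x/v)=\frac1{tu}\cdot\frac{x+tuv}{x+v/(tu)}$, the system (\ref{P6})
and its translates read
\begin{equation}
x_{n+1}x_{n-1}=q^{-2}\,\phi_{t_nu_n}(x_n/v_n)\,\phi_{t_n/u_n}(v_nx_n).
\label{rec}
\end{equation}
Define
\[
y_n=x_n/v_n,\quad y_n'=(q^2v_nx_n)^{-1},\qquad
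f_n=\phi_{t_nu_n}(y_n),\quad f_n'=\phi_{t_n/u_n}(y_n').
\]

\begin{lem}
For $n\ge1$ we have
\begin{equation}
y_{n+1}=f_n\,y_{n-1}'\,f_n'^{-1},\qquad y_{n+1}'=f_n'\,y_{n-1}\,f_n^{-1}.
\label{half}
\end{equation}
\end{lem}
\pf The relation $x_{n-1}x_n=q^2x_nx_{n-1}$ holds for $n=1$, and (\ref{rec})
carries it from $n$ to $n+1$. Hence
\[
\phi_{t_n/u_n}(v_nx_n)\,x_{n-1}^{-1}=x_{n-1}^{-1}\,\phi_{t_n/u_n}(q^2v_nx_n)
=x_{n-1}^{-1}f_n'^{-1},
\]
and (\ref{rec}) becomes $x_{n+1}=q^{-2}f_nx_{n-1}^{-1}f_n'^{-1}$.
As $v_{n+1}=v_{n-1}$, each formula in (\ref{half}) restates this. \eop

\section{Quantized discrete Schlesinger equation}

Put $\tau_n=t_nu_n$ and $\kappa=u_0u_1/p$, so that
$\tau_{n+1}/\kappa=t_n/u_n$ and $\tau_n=p^2\tau_{n+2}$. The Lax matrix is
\begin{equation}
L(\zeta)=D(F/v_0)N(\zeta)\,D(G/v_1)N(\tau_1\zeta)\,
D(q^2v_0F)^{-1}N(\kappa\zeta)\,D(q^2v_1G)^{-1}N(\tau_2\zeta).
\label{L}
\end{equation}

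\begin{thm}\label{main}
Let $\bar F,\bar G\in{\bf K}^\times$, and define $\bar L$ by (\ref{L}) with
$(\bar F,\bar G,t/p^2)$ in place of $(F,G,t)$. The equation
\begin{equation}
L(\zeta)B(\zeta)=B(p^2\zeta)\bar L(\zeta)
\label{Sch}
\end{equation}
has a solution $B(\zeta)=D(b_1)N(\tau_3\zeta)D(b_2)N(\tau_4\zeta)$ with
$b_1,b_2\in{\bf K}^\times$ if and only if $\bar F=T(F)$ and $\bar G=T(G)$.
In that case $\bar L=T(L)$ and $b_n=y_{n-1}f_n^{-1}$.
\end{thm}

\pf Put $B_n(\zeta)=D(y_{n-1}f_n^{-1})N(\tau_{n+2}\zeta)$ and
\[
L_n=D(y_{n-1})\,\bigl[N(\zeta)D(y_n)N(\tau_n\zeta)\bigr]\,
D(y_{n-1}')\,\bigl[N(\kappa\zeta)D(y_n')N(\tau_{n+1}\zeta)\bigr].
\]
Thus $L_1=L$ and $L_3=T(L)$. Transpose both brackets by (\ref{exch}), and then
use (\ref{half}):
\begin{align*}
L_nB_n(\zeta)
&=D(y_{n-1}f_n^{-1})N(\tau_n\zeta)\cdot
D(y_n)N(\zeta)\,D(f_ny_{n-1}'f_n'^{-1})N(\tau_{n+1}\zeta)\\
&\hspace{38mm}\cdot
D(y_n')N(\kappa\zeta)\,D(f_n'y_{n-1}f_n^{-1})N(\tau_{n+2}\zeta)\\
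&=B_n(p^2\zeta)\,L_{n+1}.
\end{align*}
So $B=B_1B_2$ solves (\ref{Sch}) with $\bar L=T(L)$.

For the converse we show that (\ref{Sch}) determines $b_1,b_2,\bar F,\bar G$.
Let $C=D(y)N(s\zeta)C'$, with $C'$ regular and invertible at $\zeta=1/s$.
The second row of $C(1/s)$ is nonzero and the first row is $y$ times the
second, so $C$ and $s$ determine $y$ and $C'$. The monomials
$1,\kappa,\tau_1,\dots,\tau_4$ have distinct squares. We may therefore apply
this twice to $L=B(p^2\zeta)\bar LB(\zeta)^{-1}$, which determines $b_1,b_2$
and hence $\bar L$. Applying it twice to $\bar L$ determines $\bar F,\bar G$.
\eop

Equation (\ref{Sch}) is the compatibility condition of $Y(p^2\zeta)=L(\zeta)Y(\zeta)$
and $Y=B\bar Y$, so it is a Lax form of $\qP$.

\medskip\noindent
{\bf Remark.} This linear problem is of Jimbo--Sakai type, with $\lambda=p^4$.
The diagonal entries of $L$ are even in $\zeta$ and the others are odd. Hence
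$D(\zeta)LD(\zeta)^{-1}$ is a quadratic polynomial in $z=\zeta^2$ whose constant
and leading coefficients are triangular. Their diagonals are central, namely
$((qv_0v_1)^{-2},1)$ and $q^{-2}\kappa\tau_1\tau_2(v_0^{-2},v_1^{-2})$.
At $q=1$ the determinant has the fixed zeros $z=1,\kappa^{-2}$ and the moving
zeros $z=\tau_1^{-2},\tau_2^{-2}$.

\section{The Hamiltonian form}

We now turn to the operators of \cite{H2}. We take their explicit expressions
as definitions and use no result of that paper.

Fix a value of $\log q$. To each of the four sites $s=1^\pm,2^\pm$ attach an
arbitrary constant $c^s\in{\bf C}$ and commuting variables $E_0^s,E_1^s$, and put
$\Delta^s=E_0^sE_1^s$. All operators act on
${\bf C}^2\otimes{\bf C}[z^{\pm1}][[E]][E^{-1}]$, where $E$ stands for the eight
variables. When only one site of each sign is involved, we label it by its sign.
With $\theta_i^\pm=E_i^\pm\partial/\partial E_i^\pm$, put
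\[
h^\pm=\pm2(\theta_1^\pm-\theta_0^\pm),\quad d^\pm=\pm\theta_0^\pm,\qquad
h=\diag(1,-1),\quad d=z\,\partial/\partial z .
\]
Let $(x;a)_\infty=\prod_{j\ge0}(1-a^jx)$,
$\gamma(x)=(q^4x;q^4)_\infty/(q^2x;q^4)_\infty$ and $w_i=E_i^+E_i^-$.
Define $L^\pm=M^\pm P^\pm$ and $R=rQ$ by
\begin{gather*}
M^+=\gamma(\Delta^+/z)\begin{bmatrix}1&E_0^+/z\\E_1^+&1\end{bmatrix},\qquad
M^-=\gamma(z\Delta^-)\begin{bmatrix}1&E_1^-\\zE_0^-&1\end{bmatrix},\\
P^\pm=q^{-h^\pm h/2-c^\pm d},\qquad Q=q^{-h^+h^-/2-c^+d^--c^-d^+},\\
r^{-1}=(qw_0;q^2)_\infty(qw_1;q^2)_\infty(q^2w_0w_1;q^4)_\infty .
\end{gather*}
These are all invertible. Write $R^{mn}$ and $r^{mn}$ for $R$ and $r$ at the
sites $m^+,n^-$, and put
\[
{\cal H}_0=R^{11}R^{22},\quad {\cal H}_1=R^{12}R^{21},\quad
{\cal H}={\cal H}_0{\cal H}_1,\quad {\cal T}(O)={\cal H}^{-1}O{\cal H}.
\]
For a word in the sites, ${\cal L}(\cdots)$ denotes the ordered product with a
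factor $L^{m+}$ for each $m^+$ and $(L^{m-})^{-1}$ for each $m^-$.

To define the observables, put $w^{mn}=E_0^{m+}E_0^{n-}$,
$\Delta^{mn}=\Delta^{m+}\Delta^{n-}$ and
\[
(W^{mn},\Gamma^{mn})=
\begin{cases}(w^{mn},\ \Delta^{mn})&(m=n),\\
({\cal H}_1^{-1}w^{mn}{\cal H}_1,\ {\cal H}_1^{-1}\Delta^{mn}{\cal H}_1)&(m\ne n).
\end{cases}
\]
Let $c=c^{1-}+c^{2-}-c^{1+}-c^{2+}$ and $p=q^{-c/4}$. With $t_1=t/p$, introduce
$F,G,t$ and $a_0^2,a_1^2,a_4^2,a_5^2$ by
\begin{equation}
\begin{aligned}
(W^{11},W^{22})&=-qtF\,(a_5^{-2},a_5^2),&
(\Gamma^{11},\Gamma^{22})&=t^2(a_4^{-2}a_5^{-2},a_4^2a_5^2),\\
(W^{12},W^{21})&=-qt_1G\,(a_0^{-2},a_0^2),&
(\Gamma^{12},\Gamma^{21})&=t_1^2(a_0^{-2}a_1^{-2},a_0^2a_1^2).
\end{aligned}
\label{dict}
\end{equation}
We shall see that this only requires adjoining roots of central observables.

\begin{thm}[{\cite[Theorems 2 and 3]{H2}}]\label{op}
{\rm(i)} For ${\cal B}={\cal H}_0L^{2-}{\cal H}_1$ we have
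\[
{\cal L}(1^-1^+2^-2^+)\,{\cal B}={\cal B}\,{\cal L}(1^+2^-2^+1^-).
\]
{\rm(ii)} Under (\ref{dict}), $t$ and the $a_i^2$ are central, $FG=q^2GF$, and
${\cal T}$ is the evolution $T$ of $\qP$.
\end{thm}

\pf (i) Let $J=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.
Since ${}^t\!M^\pm=JM^\pm J$, the transpose of $A=(M^-)^{-1}M^+J$ is
$M^+(M^-)^{-1}J$. Also $(A_{12},A_{21})$ is a unit multiple of
$(1-w_1,1-w_0)$. So Lemma \ref{tr} says that
\begin{equation}
M^+\diag(1-w_0,1-w_1)\,M^-=M^-\diag(1-w_1,1-w_0)\,M^+ .
\label{MM}
\end{equation}
Conjugation by $P^\pm$ sends $(w_0,w_1)$ to $(q^{\pm h}w_0,q^{\mp h}w_1)$.
Hence $P^+r(P^+)^{-1}$ and $P^-r(P^-)^{-1}$ are the left and right diagonal
matrices in (\ref{MM}), each divided by
$(w_0;q^2)_\infty(w_1;q^2)_\infty(q^2w_0w_1;q^4)_\infty$.
Moreover $M^\mp$ commutes with $h^\mp+h$ and $d^\mp+d$, and so with $P^\pm Q$.
Dividing (\ref{MM}) by the scalar above and multiplying on the right by
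$P^+P^-Q$, we get $L^+RL^-=L^-RL^+$. That is,
\[
{\cal L}(n^-m^+)R^{mn}=R^{mn}{\cal L}(m^+n^-).
\]
Since $R^{mn}$ commutes with the Lax matrices of the other sites, we conclude as
in \cite{H2}:
\[
{\cal L}(1^-1^+2^-2^+){\cal B}
={\cal H}_0{\cal L}(1^+1^-2^+){\cal H}_1
={\cal H}_0L^{2-}{\cal L}(2^-1^+1^-2^+){\cal H}_1
={\cal B}\,{\cal L}(1^+2^-2^+1^-).
\]

(ii) The operators $k^s=q^{c^s-h^s}$ commute with every $\Delta$, and
\[
k^\pm E_0^\pm=q^{\pm2}E_0^\pm k^\pm,\qquad
Q^{-1}E_0^\pm Q=E_0^\pm(k^\mp)^{\pm1},\qquad
Q^{-1}\Delta^\pm Q=q^{\pm c^\mp}\Delta^\pm .
\]
With $X=k^{1+}/k^{2-}$ and $r_0=r^{11}r^{22}$, this gives
\begin{equation}
{\cal H}_1^{-1}w^{12}{\cal H}_1=q^{-2}w^{12}X^{-1},\qquad
{\cal H}_0w^{21}{\cal H}_0^{-1}=w^{21}r_0Xr_0^{-1}.
\label{W}
\end{equation}
The map $O\mapsto X^{-1}OX$ fixes $w^{21}$ and multiplies $w^{11},w^{22}$ by
$q^{-2}$. It therefore multiplies $r^{mm}$ by
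$(1-q\Delta^{mm}/w^{mm})/(1-w^{mm}/q)$. Now multiply the two formulas (\ref{W})
and use $w^{12}w^{21}=w^{11}w^{22}$. Writing
$\psi^{mn}=(W^{mn}-q\Gamma^{mn})/(W^{mn}-q)$, we get the first of
\begin{equation}
W^{12}\,{\cal T}^{-1}(W^{21})=\psi^{11}\psi^{22},\qquad
{\cal T}(W^{11})\,W^{22}=\psi^{12}\psi^{21}.
\label{dyn}
\end{equation}
The second follows from the first by the relabelling $1^-\leftrightarrow2^-$,
which interchanges ${\cal H}_0$ and ${\cal H}_1$, and then applying
$O\mapsto{\cal H}_1^{-1}O{\cal H}_1$.

The relabelling $1^\pm\leftrightarrow2^\pm$ preserves ${\cal H}_0$,
${\cal H}_1$ and the right sides of (\ref{dyn}). Comparing left sides shows that
${\cal T}$ fixes $W^{22}/W^{11}$ and $W^{21}/W^{12}$, each of which is a ratio of
commuting operators. By (\ref{W}) and the same symmetry,
$W^{ll}W^{mn}=q^2W^{mn}W^{ll}$ for $m\ne n$. So the two ratios commute with every
$W$, as do the $\Gamma$'s. We also have
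\[
{\cal T}(\Gamma^{mn})=p^{-4}\Gamma^{mn},\qquad
\Gamma^{12}\Gamma^{21}=p^{-4}\Gamma^{11}\Gamma^{22}.
\]
Thus the ratios and the $\Gamma$'s are central in the algebra of observables,
generated by the ${\cal T}$-translates of all $W^{\pm1}$, $\Gamma^{\pm1}$ and
$\psi$. Adjoin the central roots
\[
t=(\Gamma^{11}\Gamma^{22})^{1/4},\qquad a_5^2=(W^{22}/W^{11})^{1/2},\qquad
a_0^2=(W^{21}/W^{12})^{1/2},
\]
and extend ${\cal T}$ by sending $t$ to $t/p^2$ and fixing $a_5^2,a_0^2$.
Then (\ref{dict}) determines central ${\cal T}$-invariant elements
$a_4^2,a_1^2$, and elements $F,G$ with $FG=q^2GF$. The left sides of (\ref{dyn})
become $q^2t^2G\,{\cal T}^{-1}(G)$ and $q^2t_1^2{\cal T}(F)F$, while
\[
\psi^{11},\psi^{22}=\frac{F+a_4^{\mp2}t}{F+a_5^{\pm2}/t},\qquad
\psi^{12},\psi^{21}=\frac{G+a_1^{\mp2}t_1}{G+a_0^{\pm2}/t_1}.
\]
So (\ref{dyn}) is (\ref{P6}). \eop

\noindent
{\bf Remark.} Part (i) has the shape (\ref{JS}). Write
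${\cal L}={\cal L}(1^-1^+2^-2^+)=q^{cd}{\sf L}(z)$ and
${\sf B}=({\cal H}^{-1}{\cal B}L^{1-})^{-1}$. Since
${\cal L}(1^+2^-2^+1^-)=L^{1-}{\cal L}(L^{1-})^{-1}$, part (i) says
${\cal L}{\sf B}={\sf B}\,{\cal T}({\cal L})$, that is,
\[
{\sf L}(z){\sf B}(z)={\sf B}(q^{-c}z)\,{\cal T}({\sf L}(z)).
\]
The proof of (i) also works on longer chains, open or periodic. With
${\cal H}_j=\prod_{m=1}^nR^{m,m-j}$ it gives
\[
{\cal L}(1^-1^+\cdots n^-n^+)\,{\cal H}_0L^{n-}{\cal H}_1
={\cal H}_0L^{0-}{\cal H}_1\,{\cal L}(1^+0^-\cdots n^+(n-1)^-).
\]

\medskip\noindent
{\bf Remark.} Hasegawa mentions, without giving the calculation, that
$L^+RL^-=L^-RL^+$ admits a direct check. Our $W^{mn}$ is his $w_0(m^+n^-)$,
provided his $k_0$ is read as $q^{-h_0}$. The identification (\ref{dict}) is his
up to powers of $q$, and the product which he calls $t$ in his Section 4 is our
$t^4$.

\section{Appendix. The Weyl group definition of $\qP$}

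We recall how (\ref{P6}) arises in \cite{H1}, whose $q$ is our $q^2$.
Let $(C_{ij})$ be the Cartan matrix of type $D_5^{(1)}$, with edges
$02,12,23,34,35$. The extended Weyl group acts on ${\bf K}$ by
$s_i(a_j)=a_i^{-C_{ij}}a_j$ and
\[
s_2(F)=F\,\phi_{a_2^2}(a_0G/a_1),\qquad s_3(G)=\phi_{a_3^2}(a_4F/a_5)^{-1}G,
\]
with $s_i(F)=F$ for $i\ne2$ and $s_i(G)=G$ for $i\ne3$. The diagram automorphism
$\sigma$ acts by $a_0\leftrightarrow a_1$, $a_4\leftrightarrow a_5$,
$F\mapsto q^{-2}F^{-1}$, $G\mapsto q^{-2}G^{-1}$.

By definition $T=\rho\rho'\sigma$, where $\rho=s_2s_1s_0s_2$ and
$\rho'=s_3s_4s_5s_3$ are involutions commuting with $\sigma$. Hence
\begin{align*}
T(F)&=q^{-2}\rho(F)^{-1}
=q^{-2}\phi_{t_1u_1}(G/v_1)\,\phi_{t_1/u_1}(v_1G)\,F^{-1},\\
T^{-1}(G)&=q^{-2}\rho'(G)^{-1}
=q^{-2}G^{-1}\phi_{tu_0}(F/v_0)\,\phi_{t/u_0}(v_0F),
\end{align*}
which is (\ref{P6}). On the parameters, $T(a_2)=pa_2$, $T(a_3)=a_3/p$, and the
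other $a_i$ are fixed.

In particular $T(t)=t/p^2$; the value $t/p$ in the arXiv versions of
\cite{H1,H2} is a misprint. Also, $G^{-1}$ stands on the left in $T^{-1}(G)$, as
in \cite{H1}, and not on the right as it is quoted in \cite{H2}.

\end{document}
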